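\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\el}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Li}{L^{\dagger}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\artanh}{artanh}

\title{Sharp bounds for electric routing on expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst competitive ratio of electric routing over graphs with
$m$ edges and normalized spectral gap $\lambda$. For $m\lambda\ge3$ and
$\gamma=\arcosh\frac1{1-\lambda}$, it equals
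$(\ln(m\lambda)-\ln\ln(m\lambda))/\gamma$ up to an additive $O(1+1/\gamma)$.
In particular it is $O(\ln m/\sqrt\lambda)$, which strengthens the known bound
$O(\ln m/\Phi)$ in terms of the conductance $\Phi$. We also prove that every
oblivious scheme has ratio $\Omega(\ln n)$ on every bounded-degree expander,
closing a gap of $\ln\ln n$. On random regular graphs the two bounds meet, and
electric routing is within a factor $1+o(1)$ of the best oblivious scheme.
\end{abstract}

\noindent\textbf{Keywords:} oblivious routing, electric flow, spectral gap, expanders

\section{Introduction}\label{sec:intro}

\paragraph{Overview}
A network can route its traffic by treating each link as a resistor and
sending each message along the current from its source to its destination.
Kelner and Maymounkov~\cite{KM} proved that, on a bounded-degree graph of
expansion $\alpha$, this rule exceeds the optimal congestion by a factor of at
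most $O(\alpha^{-2}\ln n)$. They observed that for constant $\alpha$ no
oblivious rule can improve on this by more than $O(\ln\ln n)$ in the worst
case. The upper bound was later lowered to $3\ln(2m)/\Phi$ by Florescu, Kyng,
Probst Gutenberg and Sachdeva~\cite{FKPS}.

This paper sharpens both halves of the theorem of Kelner and Maymounkov. We
find the worst-case ratio of electric routing, including its leading constant
and second-order term, as a function of either the spectral gap or the
conductance. We then remove the factor $\ln\ln n$ from the comparison with
other schemes, on every bounded-degree expander.

\paragraph{Oblivious routing}
Throughout, $G=(V,E)$ is a connected undirected graph with $n$ vertices and
$m$ edges of unit capacity. Parallel edges are allowed and loops are not.
Orient the edges arbitrarily, and let $B$ be the gradient, so that
$(Bg)_{uv}=g_u-g_v$ on an edge directed from $u$ to $v$. Write $\chi_v$ for
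the indicator of $v$. A \emph{demand} of amount $a>0$ is a vector
$b=a(\chi_s-\chi_t)$, and a flow $f\in\mathbb R^E$ \emph{routes} it if
$B^*f=b$. The \emph{congestion} of a family of flows $f^i$ is
$\max_e\sum_i|f^i_e|$. For a set of demands $\cD$, let $\opt(\cD)$ be the
least congestion with which it can be routed.

An \emph{oblivious scheme} $\cR$ assigns to each demand a flow that routes it.
The assignment need not be linear. The \emph{competitive ratio} $\eta_\cR$ is
the supremum over $\cD$ of the congestion of $(\cR(b))_{b\in\cD}$ divided by
$\opt(\cD)$.

\paragraph{Electric routing}
Let $L=B^*B$ be the Laplacian and $\Li$ its pseudo-inverse. \emph{Electric
routing} is the scheme $\el(b)=B\Li b$. Let $d_v$ be the degree of $v$, let
$D$ be the diagonal matrix of degrees, and put $\vol(S)=\sum_{v\in S}d_v$. The
\emph{gap} $\lambda(G)$ is the second smallest eigenvalue of
$D^{-1/2}LD^{-1/2}$. The \emph{conductance} and the \emph{expansion} are
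\[
\Phi(G)=\min_{\emptyset\ne S\subsetneq V}\frac{|\partial S|}{\min\{\vol(S),\vol(V\setminus S)\}},
\qquad
\alpha=\min_{1\le|S|\le n/2}\frac{|\partial S|}{|S|},
\]
where $\partial S$ is the set of edges with exactly one endpoint in $S$. To a
number $0<\lambda<1$ we associate
\[
\gamma=\arcosh\frac1{1-\lambda}\ \ge\ \sqrt{2\lambda}.
\]
Constants in $O(\cdot)$ are absolute unless stated otherwise. Our main result
is the following.

\begin{theorem}\label{thm:main}
Let $0<\lambda<1$ and $m\lambda\ge3$. Over all graphs with at most $m$ edges
and gap at least $\lambda$,
\[
\max_G\,\eta_\el=\frac{\ln(m\lambda)-\ln\ln(m\lambda)}{\gamma}+O\Big(1+\frac1\gamma\Big).
\]
Likewise, let $0<\Phi<1$ and $m\Phi^2\ge6$. Over all graphs with at most $m$
edges and conductance at least $\Phi$,
\[
\max_G\,\eta_\el=\frac{\ln(m\Phi^2)-\ln\ln(m\Phi^2)}{\artanh\Phi}+O\Big(\frac1\Phi\Big).
\]
\end{theorem}

Cheeger's inequality places $\lambda(G)$ between $\Phi(G)^2/2$ and $2\Phi(G)$.
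So the order of the first bound is never worse than that in~\cite{FKPS}, and
it is smaller by a factor of order $\Phi^{-1/2}$ when the gap is comparable to
the conductance. The remaining ranges of $\lambda$ are simple: the maximum is
$\Theta(\sqrt m)$ for $m\lambda<3$ and $O(1)$ for $\lambda\ge1$
(Remark~\ref{rem:range}). A bound on the degrees lowers the leading constant.

\begin{theorem}\label{thm:degree}
If $G$ has maximum degree at most $d$, where $d\ge3$, and gap at least
$\lambda\in(0,1)$, then
\[
\eta_\el\le\Big(1-\frac2d\Big)\frac{\ln m}{\gamma}+O\Big(1+\frac1\gamma\Big).
\]
In terms of the expansion, $\eta_\el\le\frac{d-2}{\alpha}\ln m+O(d/\alpha)$.
\end{theorem}

\paragraph{Latency}
Let $f^{s,t}=\el(\chi_s-\chi_t)$. The \emph{electric walk}~\cite{KM} starts at
$s$, leaves each vertex along an edge with outgoing current, chosen with
probability proportional to that current, and stops at $t$. Its expected
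length is $\|f^{s,t}\|_1$.

\begin{theorem}\label{thm:latency}
If $G$ has gap at least $\lambda\in(0,1)$, then every electric walk has
expected length at most $\gamma^{-1}\ln m+O(1+1/\gamma)$.
\end{theorem}

\paragraph{Optimality}
We now compare electric routing with arbitrary schemes on the same graph. For
an integer $1\le k\le n/2$, let $\alpha_k=\min_{1\le|S|\le k}|\partial S|/|S|$
be the expansion of small sets. Thus $\alpha_k\ge\alpha$.

\begin{theorem}\label{thm:lower}
Let $G$ have $n\ge3$ vertices and maximum degree at most $d$, where $d\ge3$.
For every oblivious scheme $\cR$ and every $1\le k\le n/2$,
\[
\eta_\cR\ge\frac{2\alpha_k}{d}\log_{d-1}k-O\Big(1+\log_{d-1}\frac{d\ln n}{\alpha}\Big).
\]
\end{theorem}

Taking $k=\lfloor n/2\rfloor$ shows that the best oblivious ratio is
$\Theta(\ln n)$ on every bounded-degree expander, so that electric routing is
optimal there up to a constant factor. On a typical regular graph this factor
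tends to $1$.

\begin{corollary}\label{cor:random}
Fix $d\ge3$, and let $G$ be a uniformly random $d$-regular graph on $n$
vertices. With probability tending to $1$, both $\eta_\el$ and
$\inf_\cR\eta_\cR$ are equal to
\[
(2+o(1))\Big(1-\frac2d\Big)\log_{d-1}n .
\]
\end{corollary}

\paragraph{Analysis}
The ratio $\eta_\el$ is the largest expected length of an electric walk between
adjacent vertices (Lemma~\ref{lem:length}). To bound this length we apply the
spectral gap to the \emph{square root} of the potential. The outcome is that,
away from its median, the potential changes by a factor of at least
$e^{2\gamma}$ per step of the walk, on geometric average. Its total range is
limited, so the number of steps is limited too. This is
Theorem~\ref{thm:length}, from which all our upper bounds follow.

For Theorem~\ref{thm:lower}, we let every vertex near an edge $e$ send traffic
to all of $V$. On average over $e$, any oblivious scheme puts a logarithmic
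load on $e$. But the sources form a small set, and an adaptive routing can
serve them with congestion close to $1$.

\paragraph{Related work}
The closest upper bound is that of Florescu et al.~\cite{FKPS}. Like~\cite{KM},
it applies isoperimetry to the level cuts of the potential. The same paper
gives graphs with $\eta_\el=\Omega(\Phi^{-1}\ln m)$, so its bound has the right
order as a function of conductance alone. Lawler and Narayanan~\cite{LN} bound
$\eta_\el$ by the order of the mixing time, which gives $O(\lambda^{-1}\ln m)$
in terms of the gap. Schapira and Shahaf~\cite{SS} obtain this order for a
scheme built from random walks. Anari, Haqi and Ma~\cite{AHM} prove
$\|f^{s,t}\|_1\le3$ when the gap is at least $1$.

A separate line of work bounds the \emph{average} of $\|f^{s,t}\|_1$ over the
edges of an arbitrary graph. Schild, Rao and Srivastava~\cite{SRS} obtained
$O(\ln^2n)$, and Gurel-Gurevich, Nachmias and Sachdeva~\cite{GNS} obtained
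$2\ln n$. Our sum of currents times logarithmic potential drops is a relative
of the entropy dissipation used in~\cite{GNS}. The square root of a Green
function is a standard tool for optimal Hardy inequalities~\cite{KPP}, and a
rate similar to $\gamma$ appears in the diameter bound of Chung, Faber and
Manteuffel~\cite{CFM}.

R\"acke~\cite{Racke} showed that every graph has an oblivious scheme of ratio
$O(\ln n)$, which is optimal on grids~\cite{BL,MMVW}. For expanders, the best
lower bound known to us for arbitrary schemes is $\Omega(\ln n/\ln\ln n)$,
proved for a particular family by Hajiaghayi, Kleinberg, Leighton and
R\"acke~\cite{HKLR}. A \emph{linear} scheme embeds the graph in $\ell_1$, so for
such schemes the order $\ln n$ already follows from the argument of Linial,
London and Rabinovich~\cite{LLR}. Theorem~\ref{thm:lower} does not assume
linearity. Its proof uses a fractional form of the known principle that an
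expander can connect few pairs with constant congestion~\cite{Frieze}.

\paragraph{Organization}
Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:cong}
reduces congestion to length. Section~\ref{sec:l1} contains the central
inequality. Section~\ref{sec:walk} derives
Theorems~\ref{thm:main}--\ref{thm:latency} from it, and
Section~\ref{sec:lower} treats arbitrary schemes. Section~\ref{sec:concl}
lists what remains open. Two supporting proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

We write $\rho=1-\lambda=1/\cosh\gamma$ and $\ln_+x=\max\{\ln x,0\}$. From
$\lambda=(1-e^{-\gamma})^2/(1+e^{-2\gamma})$ we get
\begin{equation}\label{eq:lamgam}
\lambda\le(1-e^{-2\gamma})^2,\qquad
\frac1{\sqrt\lambda}\le\sqrt2\,\Big(1+\frac1\gamma\Big).
\end{equation}
If $G$ has gap at least $\lambda$, then every $g\in\mathbb R^V$ satisfies
\begin{equation}\label{eq:poincare}
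\|Bg\|_2^2\ge\lambda\Big(\sum_vd_vg_v^2-\frac1{2m}\Big(\sum_vd_vg_v\Big)^2\Big).
\end{equation}
Since $\sum_vd_vg_v^2=\sum_{uv\in E}(g_u^2+g_v^2)$, this can be rewritten as
\begin{equation}\label{eq:form}
\sum_{uv\in E}\big(2g_ug_v-\rho(g_u^2+g_v^2)\big)\le\frac\lambda{2m}\Big(\sum_vd_vg_v\Big)^2 .
\end{equation}
We use Cheeger's inequality in the form
$1-\sqrt{1-\Phi(G)^2}\le\lambda(G)\le2\Phi(G)$, which also holds with parallel
edges~\cite[Chapter~2]{Chung}. In particular,
\begin{equation}\label{eq:cheeger}
\Phi(G)\ge\tanh\gamma\quad\Longrightarrow\quad\lambda(G)\ge\lambda .
\end{equation}

Fix $s\ne t$, and let $\psi$ be a \emph{potential} for this pair, that is, a
solution of $L\psi=\chi_s-\chi_t$. It is largest at $s$ and smallest at $t$,
and $R=\psi_s-\psi_t=\|B\psi\|_2^2$ is the effective resistance. When a pair is
fixed we direct the edges downhill, so that $f=f^{s,t}$ has
$f_{uv}=\psi_u-\psi_v\ge0$. Summing $L\psi$ over a level set gives the cut
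property used in~\cite{KM}:
\begin{equation}\label{eq:cut}
\sum_{uv:\ \psi_u>\theta\ge\psi_v}f_{uv}\le1\qquad\text{for every }\theta .
\end{equation}
The potential strictly decreases along the electric walk $P$, so $P$ is a
simple path. Conservation of flow gives $\Pr\{e\in P\}=f_e$. Hence its number
of edges $|P|$ has mean $\|f\|_1$.

\section{Congestion as flow length}\label{sec:cong}

The next identity is known~\cite{KM,FKPS}. We recall its proof.

\begin{lemma}\label{lem:length}
$\eta_\el=\max_{st\in E}\|f^{s,t}\|_1$.
\end{lemma}

\begin{proof}
The matrix $\Pi=B\Li B^*$ is symmetric, and its column indexed by $e=st$ is
$\pm f^{s,t}$. Suppose that flows $g^i$ route a demand set with congestion $c$.
The electric flows for these demands are $\Pi g^i$, and their load on $e$ is
at most $\sum_{e'}|\Pi_{e,e'}|\sum_i|g^i_{e'}|\le c\,\|f^{s,t}\|_1$.
Conversely, place a unit demand across every edge. This set can be routed with
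congestion $1$, and electric routing loads $e$ with exactly $\|f^{s,t}\|_1$.
\end{proof}

\section{$\ell_1$ inequalities for electric flow}\label{sec:l1}

This section states an upper and a lower bound on the length of an electric
flow, and proves the first.

\begin{theorem}\label{thm:length}
Let $G$ have $m$ edges and gap at least $\lambda\in(0,1)$. Let $P$ be the
electric walk between two vertices at effective resistance $R$, and put
$\Lambda=\ln_+(Rm\lambda)$. Then
\[
\gamma\,\E|P|\le\E\min\{\Lambda,\,(1+\gamma)|P|\}+O(1+\gamma).
\]
\end{theorem}

Bounding the minimum by $\Lambda$ already gives the order $\ln m/\sqrt\lambda$.
The second entry records that short paths contribute little. It is responsible
for the term $\ln\ln(m\lambda)$ in Theorem~\ref{thm:main} and for the factor
$1-2/d$ in Theorem~\ref{thm:degree}. The matching example is built in
Appendix~\ref{app:example}.

\begin{theorem}\label{thm:example}
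Let $0<\lambda<1$ and $m\lambda\ge3$. There is a graph with at most $m$ edges
and conductance at least $\tanh\gamma$ that has an edge $st$ with
\[
\|f^{s,t}\|_1\ge\frac{\ln(m\lambda)-\ln\ln(m\lambda)-4}{\gamma}-2 .
\]
\end{theorem}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
\textit{Level sets:}
Subtract a median from $\psi$, so that $\{\psi>0\}$ and $\{\psi<0\}$ both have
volume at most $m$. Then $\psi_t\le0\le\psi_s$, and $|\psi_v|\le R$ for all
$v$.

For $\theta>0$ let $h^\theta=\min\{\max\{\psi,0\},\theta\}$. This is a
nondecreasing $1$-Lipschitz function of $\psi$, so
\begin{equation}\label{eq:energy}
\|Bh^\theta\|_2^2\le\langle Bh^\theta,B\psi\rangle=h^\theta_s-h^\theta_t\le\theta .
\end{equation}
Its support has volume at most $m$, so
$(\sum_vd_vh^\theta_v)^2\le m\sum_vd_v(h^\theta_v)^2$ by Cauchy--Schwarz.
Now~\eqref{eq:poincare} gives
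\begin{equation}\label{eq:weak}
\sum_vd_v(h^\theta_v)^2\le\frac{2\theta}\lambda,
\qquad\text{and hence}\qquad
\vol\{\psi>\theta\}\le\frac2{\lambda\theta}.
\end{equation}
Set
\[
\tau=\frac1{m\lambda\rho},\qquad U=\{v:\psi_v>\tau\},\qquad
y_v=\sqrt{\psi_v}\quad(v\in U).
\]
Integrating~\eqref{eq:weak},
\begin{equation}\label{eq:sumy}
\sum_{v\in U}d_vy_v=\sqrt\tau\,\vol(U)+\int_{\sqrt\tau}^\infty\vol\{\psi>z^2\}\,dz
\le\frac4{\lambda\sqrt\tau}.
\end{equation}

\textit{Test function:}
Let $E_+$ be the set of edges with both endpoints in $U$. We
apply~\eqref{eq:form} to the function
\[
g_v=y_v-\rho\sqrt\tau\quad(v\in U),\qquad g_v=0\quad(v\notin U).
\]
Since $0\le g\le y$ on $U$, the right side of~\eqref{eq:form} is at most
$8/(m\lambda\tau)=8\rho$, by~\eqref{eq:sumy}. On the left side, edges with no
endpoint in $U$ contribute nothing.

An edge $uv\in\partial U$ with $u\in U$ contributes $-\rho g_u^2$. Here
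$g_u=(y_u-\sqrt\tau)+\lambda\sqrt\tau$ and
$(y_u-\sqrt\tau)^2\le\psi_u-\tau\le f_{uv}$. Using~\eqref{eq:cut}
and~\eqref{eq:weak},
\[
\sum_{uv\in\partial U}g_u^2\le2\sum_{uv\in\partial U}f_{uv}+2\lambda^2\tau\vol(U)\le2+4\lambda\le6 .
\]

An edge $uv\in E_+$ contributes
\[
2y_uy_v-\rho(y_u^2+y_v^2)-2\rho\lambda\sqrt\tau\,(y_u+y_v)+2\rho^2\lambda\tau .
\]
The last term is positive. By~\eqref{eq:sumy}, the terms
$2\rho\lambda\sqrt\tau(y_u+y_v)$ sum to at most $8\rho$. Collecting the three
estimates and dividing by $\rho=1/\cosh\gamma$, we obtain
\begin{equation}\label{eq:core}
\sum_{uv\in E_+}\big(2y_uy_v\cosh\gamma-y_u^2-y_v^2\big)\le22 .
\end{equation}

\textit{Logarithmic drops:}
For $e=uv\in E_+$ put $x_e=\ln(y_u/y_v)\ge0$. Then $f_e=2y_uy_v\sinh x_e$, and
the summand in~\eqref{eq:core} equals $2y_uy_v(\cosh\gamma-\cosh x_e)$. For
every $x\ge0$,
\[
\cosh\gamma-\cosh x\ge(\gamma-x)\sinh x
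\qquad\text{and}\qquad
\cosh\gamma-\cosh x\ge-\sinh x .
\]
The first inequality is convexity of $\cosh$, and the second says that
$\cosh\gamma\ge e^{-x}$. So the summand is at least
$f_e(\gamma-\min\{x_e,1+\gamma\})$, and
\begin{equation}\label{eq:drops}
\gamma\sum_{e\in E_+}f_e\le\sum_{e\in E_+}f_e\min\{x_e,1+\gamma\}+22 .
\end{equation}
Exchanging $s$ with $t$, and $\psi$ with $-\psi$, gives the same inequality
for the set $E_-$ of edges with both potentials below $-\tau$. There
$x_{uv}=\frac12\ln(|\psi_v|/|\psi_u|)$.

\textit{Summation along the walk:}
The edges of $P$ in $E_+$ form an initial segment of $P$, and their drops
telescope to at most $\frac12\ln_+(R/\tau)\le\Lambda/2$. The edges in $E_-$
form a final segment with the same property. Since $f_e=\Pr\{e\in P\}$, adding
the two versions of~\eqref{eq:drops} gives
\begin{equation}\label{eq:outer}
\gamma\sum_{e\in E_+\cup E_-}f_e\le\E\min\{\Lambda,(1+\gamma)|P|\}+44 .
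\end{equation}

\textit{The remaining edges:}
Every other edge leaves $\{\psi>\tau\}$, enters $\{\psi<-\tau\}$, or has both
potentials in $[-\tau,\tau]$. The first two kinds carry total flow at most $2$,
by~\eqref{eq:cut} for $\psi$ and for $-\psi$. The third kind carries at most
$\|Bh^\tau\|_1+\|B\tilde h^\tau\|_1$, where $\tilde h^\tau$ is the corresponding
truncation of $-\psi$. By Lemma~\ref{lem:middle} below, its mirror image
and~\eqref{eq:lamgam}, this is $O(1+1/\gamma)$. Multiplying these bounds by
$\gamma$ and adding~\eqref{eq:outer} proves the theorem.
\end{proof}

\begin{lemma}\label{lem:middle}
In the notation above, $\|Bh^\tau\|_1\le38/\sqrt\lambda$.
\end{lemma}

For $\lambda\le1/2$ this is immediate from~\eqref{eq:energy}, because
$\|Bh^\tau\|_1\le\sqrt{m\tau}=1/\sqrt{\lambda\rho}$. The case $\lambda>1/2$ is
needed only to keep the constants uniform as $\lambda\to1$. It is proved in
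Appendix~\ref{app:middle}.

\section{Electric walk across an edge}\label{sec:walk}

We first dispose of latency, which concerns arbitrary pairs.

\begin{proof}[Proof of Theorem~\ref{thm:latency}]
Let $c$ be the degree-weighted mean of $\psi$. By~\eqref{eq:poincare},
\[
R=\|B\psi\|_2^2\ge\lambda\big((\psi_s-c)^2+(\psi_t-c)^2\big)\ge\lambda R^2/2 .
\]
So $R\le2/\lambda$, and Theorem~\ref{thm:length} applies with
$\Lambda\le\ln(2m)$.
\end{proof}

In the rest of this section $s$ and $t$ are the endpoints of an edge $e$. Then
$f_e=R$, so the walk consists of the single edge $e$ with probability $R$. In
particular $R\le1$.

\subsection{Arbitrary degrees}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $K=\ln(m\lambda)>1$. In a graph with at most $m$ edges and gap at least
$\lambda$, Theorem~\ref{thm:length} gives
\[
\gamma\,\E|P|\le(1-R)\max\{K+\ln R,0\}+O(1+\gamma).
\]
For $0<R\le1$ we have $\ln R-RK\le-\ln K-1$ and $-R\ln R\le1$. Therefore
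\[
(1-R)(K+\ln R)=K+(\ln R-RK)-R\ln R\le K-\ln K .
\]
As $K-\ln K>0$, Lemma~\ref{lem:length} gives the upper bound in the first
formula. The lower bound follows from Theorem~\ref{thm:example}
and~\eqref{eq:cheeger}.

For the second formula take $\lambda=1-\sqrt{1-\Phi^2}$, so that
$\gamma=\artanh\Phi\ge\Phi$. By~\eqref{eq:cheeger} the upper bound applies to
every graph of conductance at least $\Phi$, and the graph of
Theorem~\ref{thm:example} is one of them. Finally
$\Phi^2/2\le\lambda\le\Phi^2$, so replacing $\lambda$ by $\Phi^2$ changes the
numerator by $O(1)$.
\end{proof}

\begin{remark}\label{rem:range}
If $\lambda(G)\ge1$, letting $\lambda\to1$ in Theorem~\ref{thm:latency} gives
$\eta_\el=O(1)$, in agreement with~\cite{AHM}. If $m\lambda<3$, the general
bound $\eta_\el\le\sqrt m$ of~\cite{KM} has the right order. Indeed, for large
$m$, Theorem~\ref{thm:example} with parameter $1000/m$ gives a graph of gap at
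least $1000/m>\lambda$ with $\eta_\el=\Omega(\sqrt m)$.
\end{remark}

\subsection{Bounded degrees}

When degrees are bounded, a constant share of the current must take short
paths. The proof is a variant of the Nash-Williams resistance
bound~\cite[Chapter~2]{LP}.

\begin{lemma}\label{lem:tail}
If all degrees are at most $d$, where $d\ge3$, then
$\Pr\{|P|\ge2r\}\le1-2/d+2^{-r}$ for every integer $r\ge0$.
\end{lemma}

\begin{proof}
We may assume that $r\ge1$ and $F=\Pr\{|P|\ge2r\}>0$. A walk of length at least
$2$ avoids $e$, so $F\le1-R$. For $1\le j\le r$, let $p_j(e')$ be the
probability that $|P|\ge2r$ and the $j$th edge of $P$ is $e'$. Then
$p_j(e')\le f_{e'}$, the values of $p_j$ sum to $F$, and at most $(d-1)^j$ of
them are nonzero. Hence
\[
\sum_{e'}p_j(e')f_{e'}\ge\sum_{e'}p_j(e')^2\ge\frac{F^2}{(d-1)^j}.
\]
The same holds for the $j$th edge counted from $t$. These $2r$ positions on
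$P$ are distinct, and the values $f_{e'}$ along $P$ sum to $R$. So
$FR\ge2F^2\sum_{j=1}^r(d-1)^{-j}$. Combining this with $R\le1-F$ gives
\[
F\le\Big(1+2\sum_{j=1}^r(d-1)^{-j}\Big)^{-1}
=\frac{d-2}{d-2(d-1)^{-r}}\le1-\frac2d+2^{-r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By Lemma~\ref{lem:tail}, $\Pr\{|P|>x\}\le1-2/d+2^{-\lfloor x/2\rfloor}$ for
$x\ge0$. Thus
\[
\E\min\{\Lambda,(1+\gamma)|P|\}
=(1+\gamma)\int_0^{\Lambda/(1+\gamma)}\Pr\{|P|>x\}\,dx
\le\Big(1-\frac2d\Big)\Lambda+4(1+\gamma).
\]
Since $R\le1$, we have $\Lambda\le\ln m$. The first claim now follows from
Theorem~\ref{thm:length} and Lemma~\ref{lem:length}. For the second, note that
$\Phi(G)\ge\alpha/d\ge\tanh(\alpha/d)$. By~\eqref{eq:cheeger} we may take
$\gamma=\alpha/d\le1$.
\end{proof}

\section{Arbitrary oblivious schemes}\label{sec:lower}

Fix $k$ and put $\beta=\alpha_k\le d$. For $S\subseteq V$, let $\cD_S$ consist
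of a demand of amount $\beta/n$ from $s$ to $t$, for every $s\in S$ and every
$t\in V\setminus\{s\}$. We show that these sets are cheap when $S$ is small,
and that every oblivious scheme pays heavily for one of them.

\begin{lemma}\label{lem:cheap}
If $|S|\le N$, then $\opt(\cD_S)\le1+\dfrac{2\beta N}{\alpha k}\,\eta_\el$.
\end{lemma}

\begin{proof}
\textit{Spreading:}
Put $\delta=\beta N/k$. Give each vertex of $S$ a supply of $\beta$, and let
each vertex of $V$ absorb at most $\delta$. By the max-flow min-cut theorem,
the whole supply can be absorbed with congestion at most $1$ provided that
\[
\beta|X\cap S|\le|\partial X|+\delta|X|\qquad\text{for all }X\subseteq V.
\]
If $|X|\le k$, then $|\partial X|\ge\beta|X|$. If $|X|>k$, then
$\delta|X|\ge\beta N$. So the condition holds. Decompose the resulting flow
into paths, and let $a_{sv}$ be the amount supplied at $s$ and absorbed at $v$.
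Then $\sum_va_{sv}=\beta$ and $\sum_sa_{sv}\le\delta$.

\textit{Delivery:}
The demand from $s$ to $t$ uses a $1/n$ share of each path from $s$, followed
by the flow $\sum_v(a_{sv}/n)f^{v,t}$, where $f^{t,t}=0$. The first parts have
total congestion at most $1$. Fix an edge $e$, and let $\varphi$ be a potential
for its two endpoints. The symmetry of $\Li$ gives
$|f^{v,t}_e|=|\varphi_v-\varphi_t|$. So the second parts load $e$ with at most
\[
\frac\delta n\sum_{v,t\in V}|\varphi_v-\varphi_t|
\le\frac{2\delta}\alpha\|B\varphi\|_1\le\frac{2\delta}\alpha\,\eta_\el .
\]
The first inequality comes from integrating
$2|X|\,|V\setminus X|\le2n|\partial X|/\alpha$ over the level sets $X$ of
$\varphi$. The second is Lemma~\ref{lem:length}.
\end{proof}

\begin{lemma}\label{lem:costly}
Let $r\ge1$ be an integer with $N=2(d-1)^r\le n$. For every oblivious scheme
$\cR$ there is a set $S$ with $|S|\le N$ such that $\cR$ routes $\cD_S$ with
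congestion at least $\frac{2\beta}d\,r\,(1-N/n)$.
\end{lemma}

\begin{proof}
For an edge $e$, let $S_e$ be the set of vertices within distance $r-1$ of an
endpoint of $e$. Then $|S_e|\le2\sum_{j<r}(d-1)^j\le N$. Write
$g^{s,t}=\cR\big(\frac\beta n(\chi_s-\chi_t)\big)$.

Fix $s$. At least $n-N$ vertices $t$ are at distance $r$ or more from $s$. For
each such $t$, the flow $g^{s,t}$ sends $\beta/n$ out of each of the balls of
radius $0,1,\dots,r-1$ around $s$. The boundaries of these balls are disjoint,
and every edge $e$ in them has $s\in S_e$. Hence
$\sum_{e:\,s\in S_e}|g^{s,t}_e|\ge r\beta/n$. Summing over $s$ and $t$,
\[
\sum_{e\in E}\ \sum_{s\in S_e}\sum_{t\ne s}|g^{s,t}_e|\ge\beta r(n-N).
\]
The inner double sum is the load on $e$ when $\cR$ routes $\cD_{S_e}$. There
are at most $dn/2$ edges, so one of these loads is as large as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
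Put $Z=(1+2d\eta_\el/\alpha)\log_2n$ and $r=\lfloor\log_{d-1}(k/(2Z))\rfloor$.
We claim that $\eta_\cR\ge\frac{2\beta}d(r-1)$. This is trivial if $r<1$.
Otherwise $N=2(d-1)^r\le k/Z$, and the two lemmas give
\[
\eta_\cR\ge\frac{2\beta r}d\cdot\frac{1-N/n}{1+2dN\eta_\el/(\alpha k)}
\ge\frac{2\beta r}d\Big(1-\frac Nk\Big(1+\frac{2d\eta_\el}\alpha\Big)\Big)
\ge\frac{2\beta r}d\Big(1-\frac1{\log_2n}\Big).
\]
The claim follows because $r\le\log_2n$. By Theorem~\ref{thm:degree},
$\eta_\el=O((d/\alpha)\ln(dn))$. Hence
$\log_{d-1}(2Z)=O(1+\log_{d-1}(d\ln n/\alpha))$, and $2\beta/d\le2$ completes
the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
Fix a small $\varepsilon>0$. Two facts hold with probability tending to $1$.
First, the second largest adjacency eigenvalue is at most
$2\sqrt{d-1}+\varepsilon$, by Friedman's theorem~\cite{Friedman}. Second,
$\alpha_{\lfloor cn\rfloor}\ge d-2-\varepsilon$ for a constant
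$c=c(d,\varepsilon)>0$; see~\cite[Section~4.6]{HLW}.

Since $\arcosh\frac d{2\sqrt{d-1}}=\frac12\ln(d-1)$, the first fact lets us
apply Theorem~\ref{thm:degree} with $\gamma$ arbitrarily close to
$\frac12\ln(d-1)$. This gives the upper bound on $\eta_\el$. The first fact
also bounds $\alpha$ below by a positive constant, through Cheeger's
inequality. Theorem~\ref{thm:lower} and the second fact then give
\[
\eta_\cR\ge\frac{2(d-2-\varepsilon)}d\log_{d-1}n-O_{d,\varepsilon}(\ln\ln n)
\]
for every scheme $\cR$. Let $\varepsilon\to0$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Theorem~\ref{thm:main} determines the worst case of electric routing, up to an
additive term, when either the gap or the conductance is prescribed. The
extremal graphs have parallel edges. For each fixed gap they can be replaced
by simple graphs (Remark~\ref{rem:simple}), but their degrees remain unbounded.

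Two questions about bounded degree are left open. Corollary~\ref{cor:random}
shows that the constant in Theorem~\ref{thm:degree} is exact at the Ramanujan
value $\lambda=1-2\sqrt{d-1}/d$. What is the exact constant for fixed $d$ and
smaller $\lambda$? Our upper and lower bounds meet when the gap approaches this
value and small sets expand by nearly $d-2$. On which other expanders is
electric routing within a factor $1+o(1)$ of the best oblivious scheme?

\begin{thebibliography}{99}\small

\bibitem{AHM} N.~Anari, A.~Haqi and E.~Ma.
On rounding on the hypersimplex. arXiv:2606.00996, 2026.

\bibitem{BL} Y.~Bartal and S.~Leonardi.
On-line routing in all-optical networks. In \emph{ICALP}, 1997.

\bibitem{Chung} F.~R.~K. Chung.
\emph{Spectral Graph Theory}. American Mathematical Society, 1997.

\bibitem{CFM} F.~R.~K. Chung, V.~Faber and T.~A. Manteuffel.
An upper bound on the diameter of a graph from eigenvalues associated with its
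Laplacian. \emph{SIAM J. Discrete Math.} 7, 1994.

\bibitem{FKPS} C.~Florescu, R.~Kyng, M.~Probst Gutenberg and S.~Sachdeva.
Optimal electrical oblivious routing on expanders. In \emph{ICALP}, 2024.
arXiv:2406.07252.

\bibitem{Friedman} J.~Friedman.
A proof of Alon's second eigenvalue conjecture and related problems.
\emph{Mem. Amer. Math. Soc.} 195, 2008.

\bibitem{Frieze} A.~M. Frieze.
Edge-disjoint paths in expander graphs. \emph{SIAM J. Comput.} 30, 2001.

\bibitem{GNS} O.~Gurel-Gurevich, A.~Nachmias and S.~Sachdeva.
A tight bound on localization of electrical flows. arXiv:2605.24130, 2026.

\bibitem{HKLR} M.~T. Hajiaghayi, R.~D. Kleinberg, T.~Leighton and H.~R\"acke.
New lower bounds for oblivious routing in undirected graphs. In \emph{SODA}, 2006.

\bibitem{HLW} S.~Hoory, N.~Linial and A.~Wigderson.
Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43, 2006.

\bibitem{KPP} M.~Keller, Y.~Pinchover and F.~Pogorzelski.
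Optimal Hardy inequalities for Schr\"odinger operators on graphs.
\emph{Comm. Math. Phys.} 358, 2018.

\bibitem{KM} J.~Kelner and P.~Maymounkov.
Electric routing and concurrent flow cutting. arXiv:0909.2859, 2009.

\bibitem{LN} G.~Lawler and H.~Narayanan.
Mixing times and $\ell_p$ bounds for oblivious routing. In \emph{ANALCO}, 2009.

\bibitem{LLR} N.~Linial, E.~London and Y.~Rabinovich.
The geometry of graphs and some of its algorithmic applications.
\emph{Combinatorica} 15, 1995.

\bibitem{LP} R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{MMVW} B.~M. Maggs, F.~Meyer auf der Heide, B.~V\"ocking and M.~Westermann.
Exploiting locality for data management in systems of limited bandwidth.
In \emph{FOCS}, 1997.

\bibitem{Racke} H.~R\"acke.
Optimal hierarchical decompositions for congestion minimization in networks.
In \emph{STOC}, 2008.

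\bibitem{SS} M.~Schapira and G.~Shahaf.
Oblivious routing via random walks. arXiv:1712.02076, 2017.

\bibitem{SRS} A.~Schild, S.~Rao and N.~Srivastava.
Localization of electrical flows. In \emph{SODA}, 2018. arXiv:1708.01632.

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:example}}\label{app:example}

\begin{proof}
Put
\[
K=\ln(m\lambda),\qquad q=e^{2\gamma},\qquad \kappa=\frac q{q-1},\qquad
\ell=\Big\lfloor\frac{K-\ln(5K)}{2\gamma}\Big\rfloor .
\]
If $\ell<1$, the claimed bound is negative and a single edge will do. Assume
$\ell\ge1$.

\textit{Construction:}
Take two paths of length $\ell$, one from $s$ and one from $t$, that meet only
at their last vertex $c$. On each path replace the $i$th edge by $w_i$ parallel
edges, where
\[
w_1=\lceil K\kappa q\rceil,\qquad w_{i+1}=\lceil qw_i\rceil .
\]
Add one edge $st$. The quantity $w_i+1/(q-1)$ is at most $2K\kappa q$ for
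$i=1$, and it grows by a factor of at most $q$ at each step. So
$K\kappa q^i\le w_i\le2K\kappa q^i$. By~\eqref{eq:lamgam} we have
$\kappa^2\le1/\lambda$, and the number of edges is at most
\[
1+4K\kappa^2q^\ell\le5Kq^\ell/\lambda\le m .
\]

\textit{Conductance:}
Direct the edges of the two paths towards $c$, and direct $st$ arbitrarily. At
each $v\ne c$ the out-degree is at least $q$ times the in-degree. So the
out-degree exceeds the in-degree by at least
$d_v(q-1)/(q+1)=d_v\tanh\gamma$. Summing over a set $S$ that avoids $c$ gives
$|\partial S|\ge\vol(S)\tanh\gamma$. One side of every cut avoids $c$, so the
conductance is at least $\tanh\gamma$.

\textit{Length:}
The route from $s$ to $t$ through $c$ has resistance
$2\sum_i1/w_i\le2/(Kq)\le2/K$. It is in parallel with a unit resistor, so it
carries at least $1-2/K$ of the current, over $2\ell$ steps. Since
$2\ell\le K/\gamma$,
\[
\|f^{s,t}\|_1\ge2\ell-\frac{4\ell}K\ge\frac{K-\ln K-\ln5-2}\gamma-2 .
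\]
This suffices, because $\ln5+2<4$.
\end{proof}

\begin{remark}\label{rem:simple}
For fixed $\lambda$, simple graphs attain the first formula of
Theorem~\ref{thm:main} up to an additive $O_\lambda(1)$. Replace the vertex at
position $i$ of each path by a layer of $n_i$ vertices, where $n_0=1$,
$n_1=\lceil K\kappa q\rceil$ and $n_{i+1}=\lceil qn_{i-1}\rceil$. Join
consecutive layers completely, and keep the edge $st$. Contracting the layers
gives a graph of the above form with $w_i=n_{i-1}n_i$, for which
$w_{i+1}\ge qw_i$ and $w_i=O_\lambda(Kq^i)$. The layered graph has the same
flow length, and its additional normalized Laplacian eigenvalues all equal $1$.
Decreasing $\ell$ by $O_\lambda(1)$ keeps the number of edges at most $m$.
\end{remark}

\section{Proof of Lemma~\ref{lem:middle}}\label{app:middle}

\begin{proof}
Only the case $\lambda>1/2$ remains. Write $h=h^\tau$ and $Z=\sum_vd_vh_v$.
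Since $\|Bh\|_1\le Z$, it is enough to show that $Z\le38$. We use the inner
product $\langle g,g'\rangle_D=\sum_vd_vg_vg'_v$. By~\eqref{eq:weak},
\[
\rho\|h\|_D^2\le\frac{2\rho\tau}\lambda=\frac2{m\lambda^2}\le\frac8m .
\]

\textit{One step of the random walk:}
The matrix $A=I-D^{-1}L$ is self-adjoint for this inner product and has
nonnegative entries. Its eigenvalues are $\mu_1=1$ and
$\mu_2,\dots,\mu_n\in[-1,\rho]$. Let $c_i$ be the coefficients of $h$ in an
orthonormal eigenbasis, so that $c_1^2=Z^2/(2m)$. Since $h\ge0$, we have
$\sum_i\mu_ic_i^2=\langle h,Ah\rangle_D\ge0$. Therefore
\[
\|Ah\|_D^2\le\sum_i|\mu_i|c_i^2\le2\sum_{i:\,\mu_i>0}\mu_ic_i^2
\le\frac{Z^2}m+2\rho\|h\|_D^2\le\frac{(Z+4)^2}m .
\]

\textit{Large values:}
Let $X=\{v:h_v>16/m\}$. This set is either empty or equal to $\{\psi>16/m\}$.
So $\vol(X)\le m/4$ by~\eqref{eq:weak}, and
$\sum_{v\in X}(Lh)_v\le\sum_{e\in\partial X}f_e\le1$ by~\eqref{eq:cut}. By
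Cauchy--Schwarz,
\[
\sum_{v\in X}d_vh_v=\sum_{v\in X}d_v(Ah)_v+\sum_{v\in X}(Lh)_v
\le\sqrt{\vol(X)}\,\|Ah\|_D+1\le\frac{Z+4}2+1 .
\]
The support of $h$ has volume at most $m$, so the vertices outside $X$
contribute at most $16$ to $Z$. Hence $Z\le Z/2+19$, that is, $Z\le38$.
\end{proof}

\end{document}
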